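\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\simi}{\operatorname{sim}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title{Tree Alignment Distance Can be Computed in Strongly Subcubic Time (because APSP can)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Edit distance and alignment distance are the two classical ways to compare labeled ordered trees. The first asks for a best common subforest and the second for a best common supertree. Tree edit distance is now known to lie between negative triangle detection and the min-plus matrix product. For alignment distance, the best worst-case bound has remained the one given by Jiang, Wang and Zhang in 1995: $O(n^2\Delta^2)$ for trees with $n$ nodes and degree $\Delta$, which is $O(n^4)$ in general.

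We place alignment distance between the same two problems. If the min-plus product of $s\times s$ matrices takes $O(s^\tau)$ time, with $\tau>2$, then alignment distance with arbitrary costs takes $O(n^2\Delta^{\tau-2})$ time. This is $O(n^2\Delta)$ with the schoolbook product and $O(n^{2.993})$ with recent algorithms for all pairs shortest paths. For unit costs we obtain $O(n^{(3+\omega)/2+\eps})$ time. In the other direction, negative triangle detection on $n$ vertices reduces to aligning two trees with $O(n)$ nodes. The same reduction shows that $n^2\Delta$ is conditionally optimal for combinatorial algorithms at every polynomial degree.
\end{abstract}

\section{Introduction}

For strings, a cheapest sequence of edits and a cheapest alignment are the same thing. For trees they differ, and each gives a standard measure of similarity; see Bille's survey~\cite{Bille}. Alignment has the advantage that it displays both inputs inside a single tree. It is used in particular for comparing RNA secondary structures~\cite{JWZ,HTGK}.

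Let $F$ and $G$ be rooted ordered trees with labeled nodes. To \emph{align} them, we insert blank nodes into both until they have the same shape, and lay one over the other. Two blanks laid over each other cost nothing and can be discarded. Thus an alignment is an ordered forest with nodes of the forms $(a,b)$, $(a,-)$ and $(-,b)$, where $a\in F$ and $b\in G$, such that deleting the nodes $(-,b)$ leaves $F$ and deleting the nodes $(a,-)$ leaves $G$. A deleted node is replaced by its children, in order. Each node of the alignment has a cost $c(a,b)$, $c(a,-)$ or $c(-,b)$ determined by the labels. The \emph{alignment distance} is the smallest total cost of an alignment.

To see the difference from edit distance, consider the trees $r(a(x,y),z)$ and $r(x,b(y,z))$. Deleting $a$ and inserting $b$ turns one into the other. But no alignment pairs each of $x,y,z$ with its namesake, because $a$ and $b$ would then overlap without being nested.

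The edit distance of trees is well understood. A sequence of algorithms~\cite{Tai,ZS,Klein,DMRW} lowered its running time from $O(n^6)$ to $O(n^3)$. Bringmann, Gawrychowski, Mozes and Weimann~\cite{BGMW} reduced negative triangle detection to it, and so tied it to all pairs shortest paths (APSP). Mao~\cite{Mao} gave a strongly subcubic algorithm for unit costs. Finally, Nogler, Polak, Saha, Vassilevska Williams, Xu and Ye~\cite{NPSVXY} reduced the general problem to the min-plus product, and solved the unit-cost problem in $\tilde O(n^{(3+\omega)/2})$ time, where $\omega$ is the exponent of matrix multiplication.

Alignment distance has seen no such progress. Jiang, Wang and Zhang~\cite{JWZ} introduced it together with an $O(n^2\Delta^2)$ time algorithm, where $\Delta$ is the largest number of children of a node. Their algorithm is quadratic on average~\cite{HDD}, and it has been accelerated for similar trees~\cite{JL} and extended to local alignment~\cite{HTGK} and to sampling~\cite{CCP}. To our knowledge its $O(n^4)$ worst case has never been improved, even for unit costs, and no superquadratic conditional lower bound was known.

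\paragraph{The min-plus product.}
The min-plus product of matrices $A$ and $B$ has entries $\min_k (A[i,k]+B[k,j])$. Its exponent is the same as that of APSP. Throughout, $\tau\in(2,3]$ is any constant such that this product can be computed for real $s\times s$ matrices in $O(s^\tau)$ time. It was long conjectured that $\tau=3$ is best possible. Alman and Vassilevska Williams~\cite{AV} recently refuted this with a Las Vegas algorithm for $\tau=2.998$. A subsequent preprint~\cite{EZ} obtains $\tau=2.993$ deterministically.

\paragraph{Negative triangles.}
Negative triangle detection asks whether a graph with integer edge weights has a triangle of negative total weight. One min-plus product solves it. Conversely, a strongly subcubic algorithm for it yields one for APSP and for Boolean matrix multiplication~\cite{VW}. All known strongly subcubic algorithms rely on fast matrix multiplication. Algorithms that avoid it are informally called \emph{combinatorial}, and the usual conjecture on Boolean matrix multiplication implies the following.

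\begin{conjecture}\label{conj}
There is no $\eps>0$ for which a combinatorial algorithm detects negative triangles in $n$-vertex graphs with polynomially bounded weights in $O(n^{3-\eps})$ time.
\end{conjecture}

\subsection{Our Results}

Our main result improves the exponent of tree alignment from $4$ to below $3$.

\begin{theorem}\label{thm:upper}
The alignment distance of two trees with at most $n$ nodes and degree at most $\Delta$, under arbitrary real costs, can be computed in $O(n^2\Delta^{\tau-2})$ time, and hence in $O(n^\tau)$ time. For unit costs it can be computed in $O(n^{(3+\omega)/2+\eps})$ expected time, for every $\eps>0$.
\end{theorem}

With $\tau=3$ this is a deterministic combinatorial algorithm running in $O(n^2\Delta)$ time, a factor of $\Delta$ faster than that of~\cite{JWZ}. With~\cite{EZ} the time is $O(n^{2.993})$. For unit costs, $\omega<2.372$ already gives $O(n^{2.686})$. The next theorem shows that the dependence on triangle problems is unavoidable.

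\begin{theorem}\label{thm:lower}
If alignment distance with metric, polynomially bounded integer costs can be computed in $O(n^c)$ time, where $c\ge2$, then negative triangles in graphs with polynomially bounded weights can be detected in $O(n^c)$ time. Moreover, for any fixed $0<\delta\le1$ and $0<\eps\le1$, a combinatorial $O(n^2\Delta^{1-\eps})$ time algorithm for trees of degree $\Delta=\Theta(n^\delta)$ would refute Conjecture~\ref{conj}.
\end{theorem}

So the exponent of alignment distance lies between those of negative triangle detection and of the min-plus product. These are exactly the bounds known for edit distance~\cite{BGMW,NPSVXY}. We do not settle whether the two ends coincide. The lower bound uses an alphabet of size $\Theta(n)$ and does not cover unit costs. The constants hidden in Theorem~\ref{thm:upper} are large.

\subsection{Our Reductions}

\paragraph{Alignment to min-plus product.}
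Write both trees as words of parentheses. An alignment of the trees then gives a monotone path through the usual grid for aligning two words. Following Valiant's parser~\cite{Valiant} and the edit distance algorithm of~\cite{NPSVXY}, we would like to cut the grid into blocks, compute best paths between their borders, and combine these by matrix products.

For edit distance, only paired nodes constrain distant parts of the path, and a pair fixes both coordinates of the two steps involved. In an alignment, every \emph{unpaired} node is a constraint too: it must be opened and closed while the other tree stands at the same vertex. A vertex of high degree occurs all over its word. Thus many constraints cross the border of a block, and their nesting order matters.

We handle this by reading a grid path as a walk in a product of the two trees. The path describes an alignment exactly when the walk disappears after all backtracking is cancelled. We cut both trees into clusters with at most two boundary vertices. For each pair of clusters, everything that can cancel against the outside lies in a subgraph of the product with at most one cycle. Hence only $O(1)$ kinds of paths between two border points need to be distinguished. Splitting each cluster into $O(r)$ parts leads to $O(r^2)$ recursive calls and a number of products that depends only on $r$. A large constant $r$ gives time $O(n^\tau)$.

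\paragraph{Negative triangle to alignment.}
The hard instances in~\cite{BGMW} are two caterpillars of constant degree, which can be aligned in quadratic time. Ours compare a tree of constant degree with a star. Small gadgets consume one, two or three leaves of the star, so that an alignment follows lanes that can cross without meeting. It changes lanes three times, collecting the three edge weights of a triangle.

\paragraph{Small degree.}
For $\Delta\ll n$ we use the recursion only on clusters of size $\Delta$. We combine the results by a blocked version of the dynamic program of~\cite{JWZ}, with $O(1)$ products for each pair of clusters.

\section{Reducing Tree Alignment to Min-Plus Product}\label{sec:upper}

As is usual for edit distance~\cite{BGMW,Mao}, we measure what is gained by pairing two nodes. Let $w(a,b)=c(a,-)+c(-,b)-c(a,b)$. The \emph{weight} of an alignment is the sum of $w(a,b)$ over its nodes $(a,b)$, and minimizing cost is the same as maximizing weight. We write $\simi(A,B)$ for the largest weight of an alignment of forests $A$ and $B$. All matrix products below are max-plus products, which become min-plus products after negation. An entry $-\infty$ is simulated by a sufficiently negative number.

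\paragraph{The grid.}
Give each tree an extra root, and identify every original node with the edge to its parent. We use the word \emph{vertex} for an original node or the extra root. The Euler tour of $F$ is a word with two \emph{letters} per node, one opening it and one closing it. The $i$-th letter leads from \emph{position} $2i-1$ to position $2i$. The move from $2i$ to $2i+1$ is \emph{idle}. Idle moves serve only to give different letters disjoint positions. Let $\varphi(x)$ be the vertex at which the tour stands at position $x$. We use the same notation for $G$.

A \emph{point} is a pair $p=(x,y)$ of positions, one in each tree, and $\varphi(p)=(\varphi(x),\varphi(y))$. A \emph{step} increases one coordinate by $1$, or increases both by reading two opening letters or two closing letters. A step that opens $a$ and $b$ together has weight $w(a,b)$, and all other steps have weight $0$. A \emph{path} is a sequence of consecutive steps.

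\paragraph{Traces.}
Let $H$ be the graph whose vertices are the pairs of a vertex of $F$ and a vertex of $G$. Writing $\bar a$ for the parent of $a$, its edges join $(\bar a,v)$ to $(a,v)$, $(u,\bar b)$ to $(u,b)$, and $(\bar a,\bar b)$ to $(a,b)$. Under $\varphi$, each non-idle step traverses an edge of $H$, so a path gives a walk in $H$. Repeatedly remove from this walk an edge that is immediately followed by its reverse, together with that reverse. The result does not depend on the order of removals. We call it the \emph{trace} of the path.

A path reads each letter at most once, so it traverses each edge of $H$ at most once in each direction. Two traversals of an edge cancel if and only if the part between them has empty trace. In particular:
\begin{equation}\label{eq:nest}
\text{every traversal between a cancelling pair is cancelled by another one between that pair.}
\end{equation}

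A \emph{range} is the forest formed by the subtrees of zero or more consecutive children of a vertex, called its \emph{parent}. If $x\le x'$ and $\varphi(x)=\varphi(x')$, the letters between $x$ and $x'$ spell a range.

\begin{lemma}\label{lem:trace}
Let $p\le q$ be points with $\varphi(p)=\varphi(q)$, and let $A$ and $B$ be the ranges of $F$ and $G$ between them. Then $\simi(A,B)$ is the largest weight of a path from $p$ to $q$ with empty trace.
\end{lemma}

\begin{proof}
Given an alignment, follow its Euler tour. On opening or closing one of its nodes, open or close the one or two nodes it contains, after making any necessary idle steps. This gives a path from $p$ to $q$ of the same weight. By induction on the subtrees of the alignment, the part between the two steps of a node has empty trace. These two steps therefore traverse the same edge of $H$ and cancel.

Conversely, let a path have empty trace. By~\eqref{eq:nest} its cancelling pairs are properly nested, so they define an ordered forest. Each pair opens and then closes a node $a$, a node $b$, or both. Name it $(a,-)$, $(-,b)$ or $(a,b)$ accordingly. Deleting the nodes $(-,b)$ erases their parentheses and leaves the word of $A$, and similarly for $B$. So the forest is an alignment, and it has the weight of the path.
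\end{proof}

\paragraph{Clusters.}
A \emph{cluster} $P$ is obtained from a nonempty range by optionally choosing one non-leaf node in it, the \emph{bottom}, and removing the proper descendants of that node. The parent of the range is the \emph{top} of $P$. Viewed as a set of edges, $P$ is a tree rooted at its top, and its \emph{size} is its number of edges. Its \emph{boundary} $\partial P$ consists of the top and the bottom. The positions of its letters form one interval, or two if there is a bottom. We call these its \emph{fragments}.

At the ends of the fragments the tour stands at vertices of $\partial P$. Outside the fragments it uses no edge of $P$, and in a tree it then cannot reach another vertex of $P$. Hence:
\begin{equation}\label{eq:inside}
\text{if $\varphi(x)$ is a vertex of $P$ that is not in $\partial P$, then $x$ lies in a fragment of $P$.}
\end{equation}

Partitions into clusters are standard~\cite{Fre,AHLT}. We include a proof of the ordered version that we need.

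\begin{lemma}\label{lem:clusters}
For any integer $b\ge1$, a cluster $P$ of size $s$ can be partitioned in $O(s)$ time into $O(1+s/b)$ clusters of size at most $b$. If a vertex is the top or bottom of one of them, then all its child edges in $P$ belong to clusters of which it is the top.
\end{lemma}

\begin{proof}
Going bottom-up, mark a vertex if at least $b$ edges of $P$ can be reached downwards from it without passing through a marked vertex. This marks at most $s/b$ vertices. Then mark $\partial P$ and all lowest common ancestors of marked vertices, for a total of $O(1+s/b)$ marks.

Cutting at the marked vertices splits $P$ into branches, one for each child edge of a marked vertex. A branch has at most $b$ edges and at most one marked vertex below its top. Each branch that has such a vertex becomes a cluster. The other branches are merged greedily with consecutive sibling branches of the same kind, while the size stays at most $b$. Two adjacent merged groups have more than $b$ edges together, which gives the bound on the number of clusters.
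\end{proof}

\paragraph{Cells and frames.}
Let $P$ be a cluster of $F$ and $Q$ a cluster of $G$. The \emph{cells} of $(P,Q)$ are the at most four products of a fragment of $P$ and a fragment of $Q$. A point of a cell is a \emph{border point} if one of its coordinates is an end of its fragment. The \emph{frame} of $(P,Q)$ is the subgraph
\[
\Phi(P,Q)=(P\times\partial Q)\cup(\partial P\times Q)
\]
of $H$. It consists of at most two copies of $P$ and at most two copies of $Q$. It is connected, has at most one cycle, and contains $\varphi(p)$ for every border point $p$.

An edge of $H$ is \emph{private} to $(P,Q)$ if it is traversed by a step inside a cell of $(P,Q)$ and is not in the frame. By~\eqref{eq:inside}, \emph{every} step that traverses such an edge, in either direction, lies inside a cell of $(P,Q)$.

\paragraph{Storing traces.}
Let $\Phi$ be a connected subgraph of $H$, with a fixed spanning tree that omits $O(1)$ edges. The \emph{code} of a trace contained in $\Phi$ is its sequence of directed non-tree edges. The endpoints and the code determine the trace, since between non-tree edges it must follow the unique tree path. Concatenating paths corresponds to concatenating their codes and cancelling adjacent inverse letters. This is the usual description of the fundamental group of a graph. As a path repeats no directed edge, only $O(1)$ codes occur.

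A \emph{table} stores a weight, or $-\infty$, for each start point, end point and trace in $\Phi$. If the points range over sets of size $O(s)$, a table consists of $O(1)$ matrices of side $O(s)$, one per code. The table $X\cdot Y$ of best concatenations of an entry of $X$ and an entry of $Y$ is found with $O(1)$ matrix products, one per pair of codes.

We can also translate between the codes of $\Phi$ and those of a connected subgraph $\Phi'$. Root the spanning tree of $\Phi'$, and precompute the $\Phi$-code of the tree path from the root to each vertex. For a trace given by its endpoints and its $\Phi'$-code, the $\Phi$-code is then a product of $O(1)$ known codes. So moving a table from $\Phi'$ to $\Phi$, or restricting one from $\Phi$ to $\Phi'$, takes constant time per entry.

\paragraph{The recursive problem.}
The input is a pair $(P,Q)$ and a table of \emph{shortcuts}. A shortcut is a path between border points of two different cells of $(P,Q)$ whose trace lies in $\Phi(P,Q)$. Only its endpoints, trace and weight are given. A \emph{route} is a path made of shortcuts and of steps inside cells. To \emph{solve} $(P,Q)$ is to find, for all border points $p,q$ and each trace in $\Phi(P,Q)$, the largest weight of a route from $p$ to $q$ with that trace.

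\begin{lemma}\label{lem:solve}
A pair of clusters of size at most $s$, with any table of shortcuts, can be solved in $O(s^\tau)$ time.
\end{lemma}

Solving $(F,G)$ without shortcuts gives $\simi(F,G)$ by Lemma~\ref{lem:trace}. Thus Lemma~\ref{lem:solve} yields the $O(n^\tau)$ bound of Theorem~\ref{thm:upper}. We now prove it.

Fix a large constant $r$. If $s<r$ we use brute force. Otherwise we apply Lemma~\ref{lem:clusters} with $b=\lfloor s/r\rfloor$, splitting $P$ into $O(r)$ clusters $P_i$ and $Q$ into $O(r)$ clusters $Q_j$. We call $(P_i,Q_j)$ a \emph{subpair} and its cells \emph{subcells}. The subcells partition the cells of $(P,Q)$. From now on, private means private to some subpair.

Let $\Phi^*$ be the union of the frames of all subpairs. It consists of $O(r)$ copies of $P$ and $O(r)$ copies of $Q$, where each copy of $P$ meets each copy of $Q$ in one vertex. So it is connected, and a spanning tree omits $O(r^2)=O(1)$ edges. It contains $\Phi(P,Q)$. It contains no private edge, because each frame edge of a subpair is traversed inside that subpair's own cells and so cannot be private to another. Consequently, the trace of a route lies in $\Phi^*$ if and only if all private edges of the route cancel.

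A \emph{connector} is a shortcut, or an idle step between two subcells of the same cell. Every route is a sequence of \emph{pieces} separated by connectors, where a piece is a path inside one subcell, possibly a single point. Number the fragments of the $P_i$ from left to right, and likewise those of the $Q_j$. The \emph{rank} of a subcell is the sum of its two numbers. Every connector leads to a subcell of larger rank.

Call a route \emph{regular} if it joins border points of subcells and its trace lies in $\Phi^*$. A \emph{bridge} is a single connector, or a regular route with one connector added at each end. The following lemma is the reason the recursion works.

\begin{lemma}\label{lem:structure}
Every regular route has at least one of the following forms:
\begin{enumerate}
\item[(1)] two regular routes joined by a connector;
\item[(2)] a sequence of pieces in the cells of one subpair, separated by bridges, where the traces of these bridges and of the whole route lie in the frame of that subpair.
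\end{enumerate}
\end{lemma}

\begin{proof}
Consider the walk of the route in $H$, with each shortcut replaced by its trace. This walk still satisfies~\eqref{eq:nest}. Private edges occur only in pieces, and all of them cancel. \emph{Link} two pieces if a private edge of one cancels against an edge of the other. Linked pieces belong to the same subpair. Let $I$ be the connected component of the first piece under these links, and let $\Phi'$ be the frame of its subpair. A \emph{gap} is the part of the route between two consecutive pieces of $I$.

Let $e$ be an edge traversal in a gap. Since $I$ is connected, some link joins a piece of $I$ before the gap to one after it. By~\eqref{eq:nest}, $e$ is cancelled by a traversal $e'$ between the ends of this link. So $e'$ lies in a gap or in a piece of $I$.

Suppose that $e'$ lies in a different gap. The pieces of $I$ between $e$ and $e'$ form a nonempty proper subset of $I$, so some link leaves this subset. This contradicts~\eqref{eq:nest} for the pair $e,e'$. Suppose next that $e'$ lies in a piece of $I$. Then the edge is not private, since otherwise $e$ would lie in a piece linked to $I$, which would itself belong to $I$. Hence the edge lies in $\Phi'$.

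We have shown that each edge of a gap cancels within that gap or lies in $\Phi'$. Therefore each gap is a bridge with trace in $\Phi'$. Now consider the prefix of the route that ends with the last piece of $I$. All its private edges cancel within it, and its trace lies in $\Phi'$. If this prefix is the whole route, we have form~(2). Otherwise it is followed by a connector and a suffix. The private edges of the suffix must cancel within the suffix, so the suffix is regular and we have form~(1).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:solve}]
For subcells $C,C'$, let $K[C,C']$, $E[C,C']$ and $D[C,C']$ be the tables of the best connectors, bridges and regular routes from the border of $C$ to the border of $C'$. All use traces in $\Phi^*$. The tables $K$ are known. We process the pairs $(C,C')$ in order of increasing difference of ranks, starting from $0$. First we compute
\[
E[C,C']=\max\Big\{K[C,C'],\ \max_{C_1,C_2} K[C,C_1]\cdot D[C_1,C_2]\cdot K[C_2,C']\Big\}.
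\]
Then we let $D[C,C']$ be the entrywise maximum of the following tables:
\begin{enumerate}
\item[(1)] $D[C,C_1]\cdot K[C_1,C_2]\cdot D[C_2,C']$, over all $C_1,C_2$.
\item[(2)] If $C$ and $C'$ belong to the same subpair, the entries from $C$ to $C'$ in a recursive solution of this subpair. Its shortcuts are the entries of $E$ computed so far that join two of its cells and have their trace in its frame.
\end{enumerate}
Connectors increase the rank, so every table $D$ that can contribute to these products has a smaller difference of ranks and is already available. Every value we compute is the weight of a route with the stated endpoints and trace. Conversely, by Lemma~\ref{lem:structure} every regular route from $C$ to $C'$ is accounted for in (1) or (2). Here we use that a bridge in form~(2) either goes from $C$ to $C'$ or has a smaller difference of ranks. We also use that replacing a part of a route by another with the same endpoints and trace does not change the trace of the whole. So the tables $D$ are correct. Restricting them to the border points and the frame of $(P,Q)$ solves $(P,Q)$.

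A subpair has at most four cells, so it is solved at most $16$ times. The remaining work is a number of products and translations of side $O(s)$ that depends only on $r$. The running time thus satisfies
\[
T(s)\le \kappa r^2\,T(s/r)+O_r(s^\tau)
\]
for an absolute constant $\kappa$. Since $\tau>2$, we can choose $r$ with $\kappa r^2<r^\tau$, and then $T(s)=O(s^\tau)$.
\end{proof}

\paragraph{Unit costs.}
We use the following bound of Chi, Duan, Xie and Zhang~\cite{CDXZ}, as extended by D\"urr~\cite{Durr}; it is also stated in this form in~\cite{NPSVXY}. Let $W\ge s$. The min-plus product of two $s\times s$ matrices with integer entries in $[0,W]$, the second of which has monotone rows, can be computed in $\tilde O(s^{1+\omega/2}W^{1/2})$ expected time. By transposition the same holds if the first matrix has monotone columns.

With unit costs, $w(a,b)\in\{1,2\}$, so all finite table entries are integers in $[0,2n]$. We represent $-\infty$ by $-2n-1$, and reset negative results to this value after each product. Every product in the algorithm has a table $D$ as one of its two factors.

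These tables are monotone in the following sense. A step along a side of a subcell has weight $0$, and it is idle or traverses an edge of $\Phi^*$. Cut each side at its $O(1)$ steps that traverse non-tree edges. Within one of the resulting segments, a regular route can be prolonged at its end, or started earlier, without changing its code or weight. So, for a fixed code and fixed segments, $D$ is nondecreasing in the end point and nonincreasing in the start point.

Each product therefore splits into $O(1)$ monotone products with $W=O(n)$. For large enough $r$, the recursion has $O((n/s)^{2+\eps/2})$ calls at size $s$. Since $1+\omega/2\ge2$, together they take time
\[
\tilde O\big((n/s)^{2+\eps/2}\,s^{1+\omega/2}\,n^{1/2}\big)\le \tilde O\big(n^{(3+\omega)/2+\eps/2}\big).
\]
Summing over the $O(\log n)$ sizes proves the unit-cost statement of Theorem~\ref{thm:upper}.

\section{Reducing Negative Triangle to Tree Alignment}\label{sec:lower}

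A \emph{triangle instance} of size $h$ consists of three $h\times h$ integer matrices $w_1,w_2,w_3$. Its \emph{value} is $\max_{i,j,k}\big(w_1(i,k)+w_2(k,j)+w_3(j,i)\big)$. After negating the weights, negative triangle detection asks whether the value is positive. We may assume that the value is nonnegative. To ensure this, add a new index whose diagonal entries are $0$ and whose other entries are sufficiently negative. Let $W\ge1$ bound the absolute values of all entries.

\begin{lemma}\label{lem:lower}
Given $m^2$ triangle instances of size $h$, we can construct in $O(m^2h^2)$ time two trees with $\Theta(mh)$ nodes and maximum degree $\Theta(h)$, and metric integer costs bounded by $(mhW)^{O(1)}$, such that the alignment distance tells whether some instance has positive value.
\end{lemma}

Taking $m=1$ proves the first statement of Theorem~\ref{thm:lower}. For the second, split an instance of size $N$ into $\lceil N/h\rceil^3$ instances of size $h$, padding with trivial instances to make their number a square. The resulting trees satisfy $n^2\Delta=\Theta(m^2h^3)=\Theta(N^3)$. Choosing $h=\Theta(N^{3\delta/(2+\delta)})$ gives $\Delta=\Theta(n^\delta)$. Time $O(n^2\Delta^{1-\eps})$ is then $O(N^3/h^\eps)$, which is strongly subcubic.

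To prove the lemma, we first encode one instance by paths in a grid. Grid encodings of matrix products were used for lower bounds by Abboud and Dahlgaard~\cite{AD}. Here the paths also have to cross without meeting.

\paragraph{Lanes.}
Let $R=12h$. A \emph{move} of type $d\in\{0,1,2\}$ leads from a pair of integers $(t,z)$ to $(t+1,z+d)$. Moves of type $2$ are legal when $z$ is even, and moves of type $0$ are legal when $z$ is odd. They have value $0$. Moves of type $1$ are legal only from the following pairs, where $i,j,k\in\{1,\ldots,h\}$:
\begin{enumerate}
\item[(a)] $(3i+k,\ 2k)$, with value $w_1(i,k)$;
\item[(b)] $(4h+j+k,\ 2k+1)$, with value $w_2(k,j)$;
\item[(c)] $(5h+1+i+j,\ 2h+2+2i)$, with value $w_3(j,i)$.
\end{enumerate}
These pairs are all distinct. Every illegal move has value $-RW$. For $i\in\{1,\ldots,h\}$, an \emph{$i$-run} is a sequence of moves from $(2i,-2i)$ to $(R-2i,\ 2h+3+2i)$.

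\begin{lemma}\label{lem:runs}
The largest total value of a run equals the value of the triangle instance.
\end{lemma}

\begin{proof}
A run has fewer than $R$ moves, so its total is negative if it contains an illegal move. Consider a legal $i$-run. It starts with $z$ even and $z-2t=-6i$, and moves of type $2$ preserve both properties. It must end with $z$ odd, so it makes a move of type~$1$. The pairs in (c) have $z-2t=-8h-2j<-6h$. Hence this move is of form (a), with the same $i$ and some $k$.

Now $z=2k+1$ is below its final value, and it stays fixed until a move of form (b) with this $k$ and some $j$. After that move, $z$ is even and $z-2t=-8h-2j$. So the next move of type $1$ is of form (c), with this $j$ and some $i'$. It leads to $z=2h+3+2i'$, which can no longer change. Thus $i'=i$, and the total is $w_1(i,k)+w_2(k,j)+w_3(j,i)$.

Conversely, every triple $i,j,k$ gives such a run, because
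\[
2i\le 3i+k<4h+j+k<5h+1+i+j<R-2i. \qedhere
\]
\end{proof}

\paragraph{The trees.}
A \emph{gadget} has five nodes. Its root $g_0$ has left child $g_1$ and a leaf as its right child. The node $g_1$ has two leaves as children, of which the left one is $g_2$. Exactly three sets of pairwise incomparable nodes cover the three leaves of a gadget. For $d=0,1,2$, one of them has $d+1$ nodes and has $g_d$ as its leftmost node.

A \emph{spine tree} has a downward path $u_1,\ldots,u_{3h-1}$. Gadgets numbered $2i$ and $2i+1$ hang from $u_i$ on the left of the path, and gadgets $R-2i-2$ and $R-2i-1$ hang on its right. So the gadgets below $u_i$ are, from left to right, those numbered $2i,\ldots,R-2i-1$. A \emph{star} is a root with $\ell=R+2h+3$ leaves, numbered $0,\ldots,\ell-1$.

The \emph{comb} over a sequence of trees is built by starting with the first tree and repeatedly placing the current tree and the next one under a new root. Let $F$ be the comb over $2m$ spine trees, and let $G$ be the comb over $m$ stars. For $1\le q,e\le m$, assign one of the given instances to the pair formed by star $q$ and spine tree $q+e$, using each instance once. Assign the all-zero instance to every other pair. Such a use of shifts is familiar from lower bounds for strings~\cite{BI}.

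\paragraph{The weights.}
Let $M=10m\ell RW$. For each spine tree and each star we set the following weights, with the move values of the instance assigned to them.
\begin{enumerate}
\item[(1)] For $i\le h$, pairing $u_i$ with the root of the star has weight $M^2-M\big(\ell+3(R-4i)\big)$.
\item[(2)] Pairing a node $a$ of gadget $t$ with leaf $y$ of the star has weight $M(1+\lambda)$, where $\lambda$ is the number of leaves in the subtree of $a$. If $a=g_d$, we add the value of the move of type $d$ from $(t,y-t)$.
\end{enumerate}
All other weights are $0$, so all weights lie in $[0,M^2]$. Give the nodes distinct labels. Let $c(a,b)=2M^2-w(a,b)$ for $a\in F$ and $b\in G$, and let every other cost between distinct labels, including the blank, be $M^2$. All these costs lie in $[M^2,2M^2]$, so they form a metric.

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
We show that $\simi(F,G)\ge mM^2$, with strict inequality exactly when some instance has positive value.

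Consider one star, one spine tree, and an $i$-run for their instance. Pair the root of the star with $u_i$. For a move of type $d$ from $(t,z)$, pair the covering set of size $d+1$ in gadget $t$ with the leaves $t+z,\ldots,t+z+d$. Along the run, $t+z$ goes from $0$ to $\ell$, so every leaf of the star is paired once. Deleting the unpaired nodes of the spine tree leaves the star, so this is an alignment of the two. It pairs $\ell$ leaves of the star and covers $3(R-4i)$ leaves of gadgets. Its weight is therefore $M^2$ plus the value of the run.

For any shift $e\in\{1,\ldots,m\}$, we can align star $q$ with spine tree $q+e$ in this way for all $q$ at once. Indeed, every comb node of either tree has to enclose a prefix of the resulting sequence of $2m$ trees, and prefixes are nested. By Lemma~\ref{lem:runs} we obtain weight at least $mM^2$. If some instance has positive value, a suitable $e$ gives more.

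For the other direction, take any alignment. It preserves ancestry and left-to-right order among paired nodes. If fewer than $m$ pairs are of kind (1), its weight is at most $(m-1)M^2+5m\ell M<mM^2$. So assume that the root of each star is paired with a node $u_i$, $i\le h$, of some spine tree.

The leaves of that star can then be paired only with pairwise incomparable descendants of $u_i$, in order. Their terms $M(1+\lambda)$ sum to at most $M(\ell+3(R-4i))$. Equality holds only if all leaves of the star are paired with gadget nodes, and these nodes cover all gadget leaves below $u_i$. Any shortfall is at least $M$, while all move values together contribute at most $m\ell W<M$. Hence, in an alignment of weight at least $mM^2$, equality holds for every star. The pairs of each star then describe a run, and the weight is $mM^2$ plus the values of these $m$ runs. By Lemma~\ref{lem:runs}, this exceeds $mM^2$ only if some instance has positive value.
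\end{proof}

\section{Algorithm for Trees of Small Degree}\label{sec:degree}

It remains to prove the $O(n^2\Delta^{\tau-2})$ bound of Theorem~\ref{thm:upper}. Partition each tree by Lemma~\ref{lem:clusters} into $O(n/\Delta)$ clusters of size at most $\Delta$. The extra root is a top, and so is every bottom. Let $\ch(u)$ be the range of all children of $u$. A range \emph{belongs} to a top $u$ if its parent is $u$, or is a non-boundary vertex of a cluster with top $u$.

For every top $u$ of $F$ and every top $v$ of $G$ we compute
\begin{equation}\label{eq:items}
\simi(\ch(u),B)\ \text{ for all $B$ belonging to $v$},\qquad
\simi(A,\ch(v))\ \text{ for all $A$ belonging to $u$}.
\end{equation}
We process the pairs $(u,v)$ bottom-up in both trees. The pair of extra roots gives $\simi(F,G)$.

\begin{lemma}\label{lem:degree}
Let $P_1,\ldots,P_\alpha$ be the clusters with top $u$, and $Q_1,\ldots,Q_\beta$ those with top $v$. Given the values~\eqref{eq:items} for all earlier pairs, those for $(u,v)$ can be computed in $O(\alpha\beta\Delta^\tau)$ time.
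\end{lemma}

The products $\alpha\beta$ sum to $O((n/\Delta)^2)$ over all pairs $(u,v)$, so the lemma completes the proof of Theorem~\ref{thm:upper}.

\begin{proof}
\emph{Jumps.} Suppose $P_i$ has bottom $u'$. Let $x$ be the last position of its first fragment, and $x'$ the first position of its second. Take positions $y\le y'$ in fragments of $Q_1,\ldots,Q_\beta$ with $\varphi(y)=\varphi(y')$, and let $B$ be the range between them. The \emph{jump} from $(x,y)$ to $(x',y')$ is a best path with empty trace between these points. By Lemma~\ref{lem:trace} its weight is $\simi(\ch(u'),B)$. This is known, since $B$ is empty, belongs to $v$, or equals $\ch(v')$ for a bottom $v'$. The jump is \emph{long} if $\varphi(y)=v$, and \emph{short} otherwise. Jumps over the bottoms of the $Q_j$ are defined symmetrically.

The two ends of a short jump are border points of different cells of a single pair $(P_i,Q_j)$. We solve each such pair by Lemma~\ref{lem:solve}, with its short jumps as shortcuts. This takes $O(\alpha\beta\Delta^\tau)$ time.

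\emph{An auxiliary graph.} Let $\Psi=(\{u\}\times G)\cup(F\times\{v\})$, which is a tree in $H$. Form a graph on those border points of the pairs $(P_i,Q_j)$ that $\varphi$ maps into $\Psi$. It has three kinds of arcs:
\begin{enumerate}
\item[(i)] the best routes of a pair $(P_i,Q_j)$ whose trace lies in $\Psi$;
\item[(ii)] the idle steps between consecutive clusters $P_i,P_{i+1}$ or $Q_j,Q_{j+1}$;
\item[(iii)] the long jumps.
\end{enumerate}
An edge of $\Psi$ traversed in a cell of $(P_i,Q_j)$ lies in the frame of this pair, so the weights in (i) have just been computed.

Ranges that are empty have similarity $0$. By Lemma~\ref{lem:trace}, every other value in~\eqref{eq:items} is the best weight of a path with empty trace between two border points $p,q$ with $\varphi(p)=\varphi(q)\in\Psi$. We claim that it is also the best weight of a path from $p$ to $q$ in the auxiliary graph. A path of the auxiliary graph gives a grid path whose trace lies in $\Psi$. Since $\Psi$ is a tree and $\varphi(p)=\varphi(q)$, this trace is empty.

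Conversely, take a grid path from $p$ to $q$ with empty trace. For each bottom that it opens, the part between opening and closing that bottom has empty trace. These parts are nested or disjoint. Replace the outermost ones by jumps, which does not decrease the weight. Then cut the path at all arcs of kinds (ii) and (iii). Each remaining part is a route of a single pair $(P_i,Q_j)$, and we must check that its trace lies in $\Psi$.

The trace of any prefix consists of the opening steps that have not yet been closed, so it moves only downwards in both trees. At a cut, the tour of $F$ stands at $u$ or the tour of $G$ stands at $v$. In the first case the trace of the prefix cannot have moved in $F$, so it lies in $\{u\}\times G$. In the second case it lies in $F\times\{v\}$. The trace of a part is obtained by reversing the trace of one such prefix, appending that of another, and cancelling. So it lies in $\Psi$, which proves the claim.

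\emph{Computing the best paths.} Fix a batch of $O(\Delta)$ start points, and process the cells in lexicographic order. For each cell we compute two matrices, indexed by the start points and the $O(\Delta)$ border points of the cell.

The first holds the best weights of paths that are empty or end with an arc of kind (ii) or (iii). All such arcs into the cell come from $O(\Delta)$ points of earlier cells, because $u$ and $v$ each occur at $O(\Delta)$ positions. So $O(1)$ products suffice. The second holds the best weights after one further arc of kind (i), possibly of length zero. It is obtained by $O(1)$ products from the first matrices of the at most four cells of the same pair. The paths constructed above never use two consecutive arcs of kind (i), so this finds the required values. A batch thus costs $O(\Delta^\tau)$ per cell.

The ranges with parent $u$ or $v$ have $O(\Delta)$ start points in total. They form one batch, which visits $O(\alpha\beta)$ cells. For each $j$, the ranges whose parent is a non-boundary vertex of $Q_j$ form a batch that visits only the $O(\alpha)$ cells involving $Q_j$. Symmetrically, each $P_i$ gives a batch that visits $O(\beta)$ cells. The total time is $O(\alpha\beta\Delta^\tau)$.
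\end{proof}

\end{document}
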